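\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\ep{\epsilon}
\def\ka{\kappa}
\def\la{\lambda}
\def\Th{\Theta}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\M{\mathcal{M}}
\def\h{\mathfrak{h}}
\def\ch{\mathrm{ch}}
\def\Td{\mathrm{Td}}
\def\Map{\mathrm{Map}}
\def\Perf{\mathrm{Perf}}
\def\cExt{\mathcal{E}\mathrm{xt}}
\def\bt{\boxtimes}
\def\ra{\rightarrow}

\title{The homology of moduli stacks of complexes,\\ computed on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

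\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gross's theorem that, for a smooth projective variety $X$ in class D, Joyce's vertex algebra on the rational homology of the moduli stack of perfect complexes on $X$ is a generalized super-lattice vertex algebra. The homology is generated by points and spheres, and every field is determined by one Chern class on a product of two of these. The proof needs no Sullivan models, no index theory and no uniqueness theorem for lattice vertex algebras.
\end{abstract}

\tableofcontents

\section{Introduction}

Joyce \cite{Joy} showed how to turn the homology of the moduli stack $\M$ of objects of a suitable dg-category into a graded vertex algebra. The input is a perfect complex $\Th$ on $\M\times\M$ and a system of signs $\ep_{\al,\be}$. The output is a formula for the fields, recalled in (\ref{joyce}). Wall-crossing formulas for virtual classes are written in the associated Lie algebra \cite{GJT}, so it is useful to know these vertex algebras concretely.

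For quivers, Joyce obtained lattice vertex algebras. Gross \cite{Gr} found the corresponding answer for $\Perf(X)$ when $X$ is in \emph{class D} (Definition \ref{classD}), a class which contains all curves and surfaces \cite{FHW}. Our purpose is to give a simpler proof of his theorem.

Let $\E$ be the universal complex on $X\times\M$, and let $\E_1,\E_2$ be its two pullbacks to $X\times\M\times\M$. Write $\pi$ for projection along $X$, put $\cExt=R\pi_*(\E_1^\vee\otimes\E_2)$, and let $\sigma$ exchange the factors of $\M\times\M$. We identify $(K^0_{\rm top}(X)\oplus K^1_{\rm top}(X))\otimes\Q$ with $H^*(X,\Q)$ by the Chern character. The Euler form is then
$$\chi(v,w)=\int_X v^\vee\, w\,\Td(X),\qquad\text{where } v^\vee=(-1)^{\lfloor g/2\rfloor}v\ \text{ for } v\in H^g(X,\Q).$$

\begin{thm}[{Gross \cite[Thm.~1.1]{Gr}; see Thm.~\ref{final}}]
\label{main}
Let $X$ be a smooth complex projective variety in class D, with moduli stack of perfect complexes $\M$. Choose a complex $\Th$, a form $Q$ and signs $\ep_{\al,\be}$, for $\al,\be\in K^0_{\rm sst}(X)$, in one of two ways.
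\begin{itemize}
\item[1.] $\Th=\cExt^\vee\oplus\sigma^*\cExt[2n]$ for some $n\in\Z$, with $Q(v,w)=\chi(v,w)+\chi(w,v)$ and $\ep_{\al,\be}=(-1)^{\chi(\al,\be)}$.
\item[2.] $X$ is Calabi--Yau of even dimension, $\Th=\cExt^\vee$, $Q=\chi$, and $\ep$ is any solution of (\ref{signs}).
\end{itemize}
Then Joyce's formula (\ref{joyce}) makes the shifted homology $\hat H_*(\M,\Q)$ a graded vertex algebra. It is isomorphic to the generalized super-lattice vertex algebra
$$\Q[K^0_{\rm sst}(X)]\otimes{\rm Sym}\big(K^0_{\rm top}(X)\otimes t^{-1}\Q[t^{-1}]\big)\otimes\bigwedge\big(K^1_{\rm top}(X)\otimes t^{-\frac12}\Q[t^{-1}]\big)$$
defined by $Q$, $\ep$ and the inclusion $K^0_{\rm sst}(X)\hookrightarrow K^0_{\rm top}(X)$. Its isomorphism class depends on $\ep$ only through $[\ep]\in H^2(K^0_{\rm sst}(X),\Z/2\Z)$.
\end{thm}

\begin{ex}
For a curve, the form $Q$ of case 1 vanishes on $H^1$, so the odd generating fields anticommute. For an abelian surface, $\chi(v,w)=\chi(w,v)=\int_X vw$ when $v\in H^1$ and $w\in H^3$. The exterior factor then consists of eight free fermions with a hyperbolic form.
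\end{ex}

\begin{rem}
The statement in \cite{Gr} needs some corrections, as Bojko--Lim--Moreira \cite{BLM} observed. We use the standard signs and grading for lattice vertex algebras, written out in section 3. The point of substance concerns the exterior factor. The form $Q$ is \emph{symmetric} on $K^1_{\rm top}(X)$, and, as in \cite{BLM}, we attach to it the fermions of a symmetric form. The symplectic fermions of \cite[\S3]{Gr} require an antisymmetric form. That definition therefore applies only if $Q$ vanishes on $K^1_{\rm top}(X)$, and then it agrees with ours. The grading forces this reading: for odd generators $v,w$ of degree $1$, the coefficient of $z^{-2}$ in $Y(v,z)w$ lies in $H_{-2}(\M,\Q)=0$.
\end{rem}

The proof in \cite{Gr} has three stages. The first finds the cohomology ring of $\M$, using the weak universal property of group completions, Sullivan models of mapping spaces and formality of $X$. The second finds $\ch(\cExt)$, using the families index theorem. The third computes the generating fields in dual monomial bases and applies a uniqueness theorem for lattice vertex algebras. Starting from Gross's cohomology ring, \cite[\S4]{BLM} rederives the vertex algebra structure, again through a uniqueness statement \cite[Prop.~3.7]{BLM}. Lim--Moreira \cite{LM} treat other dg-categories under suitable assumptions, and Meddour \cite{Med} treats quivers without symmetrizing the Euler form.

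We work in homology throughout, with a single map $\ka:H_*(\M)\ra H^*(X)$, the slant product with $\ch(\E)$. The three stages become the following.
\begin{itemize}
\item By a dimension count, $\ka$ identifies the spherical classes of each positive degree with $H^{\rm even}(X)$ or $H^{\rm odd}(X)$. Since $\ka$ is invariant under the translation operator, this determines that operator as well.
\item It follows formally that Riemann--Roch holds for all families on $X$, with some unknown class in place of $\Td(X)$. The family of skyscraper sheaves identifies this class.
\item On a product of two spheres only the top Chern class of $\Th$ survives, and it is a multiple of the Chern character. The Whitney formula then gives all the fields at once. We do not need to know beforehand that they form a vertex algebra.
\end{itemize}

Several ingredients are borrowed. Applying the Milnor--Moore theorem to $\M$, by way of results of Blanc and Antieau--Heller, is due to Gross. The Hopf algebra formalism of section 5 is Borcherds' bicharacter construction \cite{Bor}. Latyntsev \cite{Lat} recognized Joyce's formula as an instance of it and described lattice examples. Reading the Todd class off the diagonal is a familiar device; see for instance \cite{Mar}. What we add is the use of $\ka$ and of spheres to bypass the cohomology ring of $\M$, and the resulting deduction of Riemann--Roch over $\M$.

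Section 2 collects the topology we need. Section 3 recalls lattice vertex algebras and rewrites their fields as a recursion. Section 4 computes the homology of $\M$ and proves Riemann--Roch. Section 5 shows that Joyce's fields obey the same recursion.

\section{Algebraic topology background}

Coefficients are rational, $H^*$ is the product of the groups $H^i$, and $|a|$ is the degree of a class $a$. We follow the Koszul sign rule, so that
$$\langle\mu\bt\nu,a\bt b\rangle=(-1)^{|\nu||a|}\langle\mu,a\rangle\langle\nu,b\rangle.$$
Commutativity, cocommutativity and derivations are meant in the graded sense. We write $X$ also for $X^{\rm an}$, and $H^{\bar\imath}(X)$ for the cohomology of $X$ in degrees congruent to $i$ modulo $2$.

\subsection*{H-spaces}

The homology of a space $Z$ is a cocommutative coalgebra, with coproduct $\Delta a=\sum a'\otimes a''$ and counit $\eta$. For an even cohomology class $c$ we have $a\cap c=\sum\langle c,a''\rangle a'$.

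Suppose that $Z$ is a homotopy associative and homotopy commutative H-space, and that $\pi_0(Z)$ is a group. Then $H_*(Z)$ is a commutative Hopf algebra. Let $e^\al$ be the class of a point in the component $Z_\al$, so that $\Delta e^\al=e^\al\otimes e^\al$. For $i\geq1$ let $P_i\subset H_i(Z_0)$ be the space of primitive classes, those with $\Delta p=p\otimes1+1\otimes p$. Put $P=\bigoplus_{i\geq1}P_i$.

\begin{thm}[{Milnor--Moore \cite[Appendix]{MiMo}}]
\label{MM}
The Hurewicz map $\pi_i(Z_0)\otimes\Q\ra P_i$ is an isomorphism for $i\geq1$, and $H_*(Z_0)$ is the free commutative algebra ${\rm SSym}(P)$.
\end{thm}

Multiplication by $e^\al$ is invertible, so $H_*(Z)=\Q[\pi_0(Z)]\otimes{\rm SSym}(P)$. Call a linear map $\la$ from $H_*(Z)$ to a vector space \emph{additive} if
$$\la(ab)=\la(a)\eta(b)+\eta(a)\la(b).$$
An additive map kills products of two classes of positive degree, and satisfies $\la(e^\al a)=\la(a)$ for $|a|>0$. Hence it is determined by its values on $P$ and on the $e^\al$, and $\la(H_i(Z))=\la(P_i)$ for $i\geq1$.

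Now let $Z$ be any space and $\xi$ a K-theory class on $X\times Z$. Write $\ch(\xi)=\sum_s\ga_s\bt\mu_s$, where $(\ga_s)$ is a homogeneous basis of $H^*(X)$, and define
\begin{equation}
\label{kappa}
\ka_\xi:H_*(Z)\ra H^*(X),\qquad \ka_\xi(a)=\sum_s\langle\mu_s,a\rangle\,\ga_s.
\end{equation}
This map is natural in $Z$ and preserves parity. It is additive if $Z$ is an H-space as above and the multiplication pulls $\xi$ back to $\xi_1+\xi_2$ on $X\times Z\times Z$.

\subsection*{Semi-topological K-theory}

Let $G$ be the analytic space of the ind-scheme of morphisms $X\ra\coprod_n{\rm Gr}_n(\C^\infty)$. It is an H-space under direct sum. It has a group completion $G\ra G^+$, which on homology inverts $\pi_0(G)$. Following Friedlander--Walker \cite{FW1}, set $K^i_{\rm sst}(X)=\pi_i(G^+)$. The group $K^0_{\rm sst}(X)$ is the Grothendieck group of $X$ modulo algebraic equivalence.

The tautological bundle on $X\times G$ extends to a class $\xi$ on $X\times G^+$ which is adjoint to an H-map $G^+\ra\Map(X,BU\times\Z)$. On homotopy groups this gives the comparison maps $K^i_{\rm sst}(X)\ra K^{-i}_{\rm top}(X)$.

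\begin{dfn}[\cite{Gr}]
\label{classD}
The variety $X$ is in \emph{class D} if the comparison map is bijective for every $i\geq1$ and injective for $i=0$.
\end{dfn}

\begin{lem}
\label{families}
Let $X$ be in class D and $i\geq1$. Then $K^i_{\rm sst}(X)\otimes\Q\cong H^{\bar\imath}(X)$. Every element of $H^{\bar\imath}(X)$ has the form $\ka_F(a)$, where $S$ is a quasi-projective scheme, $F$ is an algebraic vector bundle on $X\times S$ and $a\in H_i(S^{\rm an})$.
\end{lem}
\begin{proof}
The Chern character $K^{-i}_{\rm top}(X)\otimes\Q\ra H^{\bar\imath}(X)$ is an isomorphism \cite{AtHi}. It is defined by taking $\ch$ on $X\times S^i$ and integrating over $S^i$. Its composite with the comparison map is therefore, up to sign, $\ka_\xi$ composed with the Hurewicz map. This proves the first claim and shows that $\ka_\xi(H_i(G^+))=H^{\bar\imath}(X)$.

Every class in $H_i(G^+)$ comes from $H_i(G)$ after multiplication by some $e^\al$, and this multiplication does not change its image under the additive map $\ka_\xi$. Finally, a class in $H_i(G)$ is supported on a quasi-projective subscheme $S$, over which $\xi$ is the tautological bundle.
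\end{proof}

\section{Graded vertex algebras}

A \emph{graded vertex algebra} is a vertex superalgebra over $\Q$, in the sense of \cite{Kac}, with a $\Z$-grading that refines the parity. The vacuum has degree $0$, and $Y$ preserves degrees when $z$ is given degree $-2$.

Let $\h=\h^0\oplus\h^1$ be a $\Z/2\Z$-graded vector space with a symmetric bilinear form $Q$ such that $Q(\h^0,\h^1)=0$. Let $B$ be an abelian group with a homomorphism $B\ra\h^0$, which we omit from the notation, and suppose that $Q$ is integral on $B$. Fix signs $\ep_{\al,\be}$, for $\al,\be\in B$, with
\begin{equation}
\label{signs}
\begin{gathered}
\ep_{\al,0}=\ep_{0,\al}=1,\qquad \ep_{\al,\be}\,\ep_{\al+\be,\ga}=\ep_{\al,\be+\ga}\,\ep_{\be,\ga},\\
\ep_{\al,\be}\,\ep_{\be,\al}=(-1)^{Q(\al,\be)+Q(\al,\al)Q(\be,\be)}.
\end{gathered}
\end{equation}
Put $V=V^+\otimes V^-$, where
$$V^+=\Q[B]\otimes{\rm Sym}(\h^0\otimes t^{-1}\Q[t^{-1}]),\qquad V^-=\bigwedge(\h^1\otimes t^{-\frac12}\Q[t^{-1}]).$$
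For $i\geq1$ and $v\in\h$ of the parity of $i$, it is convenient to write
$$v_{[i]}=n!\;v\otimes t^{-i/2},\qquad\text{where } n=\lfloor(i-1)/2\rfloor.$$
We call the elements $e^\al$ and $v_{[i]}$ the \emph{generators} of $V$. Setting $|e^\al|=0$ and $|v_{[i]}|=i$ makes $V$ a commutative graded algebra. It is also graded by $B$, with pieces $V_\al$. The \emph{shifted degree} of $a\in V_\al$ is $|a|+Q(\al,\al)$.

Define operators $v_m$ on $V$, with $m\in\Z$ for $v\in\h^0$ and $m\in\Z+\frac12$ for $v\in\h^1$. For $m<0$, $v_m$ is multiplication by $v\otimes t^m$. For $m\geq0$ it is the derivation with
$$v_0\,e^\be=Q(v,\be)e^\be,\qquad v_m(w\otimes t^{-m})=\begin{cases}m\,Q(v,w),&v\in\h^0,\\ Q(v,w),&v\in\h^1,\end{cases}$$
and with all other values on generators zero. Put $v(z)=\sum_m v_mz^{-\lfloor m\rfloor-1}$. Split it as $v_+(z)+v_-(z)$, where $v_+(z)$ consists of the terms with $m<0$. For $\al\in B$ put
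$$\Gamma_\al(z)=e^\al\exp\Big(\sum_{m\geq1}\frac{\al_{-m}}{m}z^m\Big)\;z^{\al_0}\exp\Big(-\sum_{m\geq1}\frac{\al_m}{m}z^{-m}\Big).$$

The spaces $V^+$ and $V^-$ are the lattice and free fermion vertex algebras of \cite[\S\S5.4, 3.6]{Kac}.\footnote{The construction does not require $B$ to be free or to span $\h^0$, nor $Q$ to be non-degenerate; compare \cite[Thm.~3.5]{BLM}.} In each the vacuum is $1$. Their fields are given by $Y(e^\al,z)b=\ep_{\al,\be}\Gamma_\al(z)b$, for $b\in V^+\cap V_\be$, and by the normally ordered products
\begin{equation}
\label{normal}
Y(v_{[i]}a,z)=\partial_z^nv_+(z)\,Y(a,z)+(-1)^{i|a|}\,Y(a,z)\,\partial_z^nv_-(z),
\end{equation}
where again $n=\lfloor(i-1)/2\rfloor$.

\begin{dfn}
The \emph{generalized super-lattice vertex algebra} of $(\h,Q,B,\ep)$ is the tensor product $V=V^+\otimes V^-$ of graded vertex algebras, with the shifted grading.
\end{dfn}

We restate this definition in the form that we shall meet in section 5. Put $\ell_k=(-1)^{k-1}(k-1)!\,z^{-k}$ for integers $k\geq1$, and $\ell_k=0$ for $k\notin\Z$. Then $\partial_z\ell_k=\ell_{k+1}$. Let $T$ be the derivation of $V$ with
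$$Tv_{[i]}=v_{[i+2]},\qquad Te^\al=\al_{[2]}e^\al.$$
Define algebra homomorphisms $A(e^\al)$ and derivations $A(v_{[i]})$, from $V$ to $V[z^{\pm1}]$, by
\begin{equation}
\label{table}
\begin{aligned}
A(e^\al)\,e^\be&=z^{Q(\al,\be)}e^\be,\\
A(e^\al)\,w_{[j]}&=(-1)^{\lfloor j/2\rfloor}Q(\al,w)\,\ell_{j/2}+w_{[j]},\\
A(v_{[i]})\,e^\be&=Q(v,\be)\,\ell_{i/2}\,e^\be,\\
A(v_{[i]})\,w_{[j]}&=(-1)^{\lfloor j/2\rfloor}Q(v,w)\,\ell_{(i+j)/2}.
\end{aligned}
\end{equation}

\begin{prop}
\label{lattice}
For $a\in V_\al$ and $b\in V_\be$ we have
$$Y(a,z)b=\ep_{\al,\be}(-1)^{|a|Q(\be,\be)}\,W(a)b,$$
where $W$ is linear and is determined by the following rules, in which $p=v_{[i]}$:
\begin{equation}
\label{recursion}
\begin{aligned}
W(e^\al)&=(e^{zT}e^\al)\,A(e^\al),\\
W(pa)&=(e^{zT}p)\,W(a)+(-1)^{|p||a|}\,W(a)\,A(p).
\end{aligned}
\end{equation}
\end{prop}
\begin{proof}
The factor $(-1)^{|a|Q(\be,\be)}$ is the Koszul sign of the tensor product. The operators $v_m$ preserve each $V_\be$, so $\ep_{\al,\be}$ factors out of (\ref{normal}). Thus $W(e^\al)=\Gamma_\al(z)$, and $W$ satisfies (\ref{normal}) on all of $V$.

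For $i\in\{1,2\}$ the definitions give $v_+(z)=e^{zT}v_{[i]}$ and $v_-(z)=A(v_{[i]})$. Indeed, both of the last two derivations send $e^\be$ to $Q(v,\be)z^{-1}e^\be$, and $w_{[j]}$ to $m!\,Q(v,w)z^{-m-1}$ with $m=\lfloor j/2\rfloor$. Each differentiation in $z$ replaces $i$ by $i+2$. This gives the second rule.

The series $e^{zT}e^\al$ and $e^\al\exp(\sum\al_{-m}z^m/m)$ agree, since both solve $\partial_zf=(e^{zT}\al_{[2]})f$ with $f(0)=e^\al$. The remaining factor of $\Gamma_\al(z)$ is an algebra homomorphism, because the $\al_m$ with $m\geq0$ are even derivations. It sends $e^\be$ to $z^{Q(\al,\be)}e^\be$ and $w_{[2m]}$ to $w_{[2m]}-(m-1)!\,Q(\al,w)z^{-m}$, and it fixes the odd generators. So it equals $A(e^\al)$.
\end{proof}

From now on $\h=H^*(X)$, $B=K^0_{\rm sst}(X)$, and $B\ra\h^0$ is the Chern character.

\section{Homology calculations}

The (co)homology of a higher $\C$-stack is that of its Betti realization \cite{Sim}, \cite[\S3]{Bl}. Realization preserves finite products, sends a quasi-projective scheme to its analytic space, and sends $[*/\mathbb{G}_m]$ to $\C\mathbb{P}^\infty$. The stack of perfect complexes of vector spaces realizes to $BU\times\Z$ \cite[\S4]{Bl}. A perfect complex on a stack therefore has a topological K-theory class and Chern classes. These are natural, agree with the usual ones on varieties, and obey the usual rules for sums, shifts, duals and tensor products.

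A morphism $S\ra\M$ is the same as a perfect complex on $X\times S$ \cite{ToVa}. Direct sum $\Phi:\M\times\M\ra\M$ makes the realization of $\M$ a homotopy associative and homotopy commutative H-space. We need the following information about it, which holds for every smooth projective $X$.

\begin{thm}[{Blanc \cite[Thm.~4.21]{Bl}, Antieau--Heller \cite[Thm.~2.3]{AnHe}, Friedlander--Walker \cite[Thm.~1.4]{FW2}}]
\label{BAH}
There are isomorphisms $\pi_i(\M^{\rm Betti},0)\cong K^i_{\rm sst}(X)$ for all $i\geq0$. For $i=0$, the component of a complex corresponds to its class.
\end{thm}

So Theorem \ref{MM} applies to $H:=H_*(\M)$. From now on $P_i$ refers to this Hopf algebra.

Let $L$ be the weight one line bundle on $[*/\mathbb{G}_m]$, and let $\Psi:[*/\mathbb{G}_m]\times\M\ra\M$ be the action that tensors a family with a line bundle. Let $\tau_k\in H_{2k}(\C\mathbb{P}^\infty)$ be dual to $c_1(L)^k$, and put $Da=\Psi_*(\tau_1\bt a)$. In the Pontryagin ring $\tau_1^k=k!\,\tau_k$, so Joyce's translation operator $\sum_kz^k\Psi_*(\tau_k\bt-)$ is $e^{zD}$. The class $\tau_1$ is primitive, and $\Psi$ is compatible with direct sums and with diagonals. Hence
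\begin{equation}
\label{leibniz}
D(ab)=(Da)b+a(Db),\qquad \Delta D=(D\otimes1+1\otimes D)\Delta.
\end{equation}

\begin{dfn}[Joyce \cite{Joy}]
Let $\Th,Q,\ep$ be as in Theorem \ref{main}, and put $c_z(\Th)=\sum_{k\geq0}z^{{\rm rk}\,\Th-k}c_k(\Th)$. The shifted homology $\hat H_*(\M,\Q)$ is $H$, with $a\in H_*(\M_\al)$ placed in degree $|a|+Q(\al,\al)$. Its vacuum is $1=e^0$. For $a\in H_*(\M_\al)$ and $b\in H_*(\M_\be)$,
\begin{equation}
\label{joyce}
Y(a,z)b=\ep_{\al,\be}(-1)^{|a|Q(\be,\be)}\,\Phi_*(e^{zD}\otimes1)\big((a\bt b)\cap c_z(\Th)\big).
\end{equation}
\end{dfn}

Let $\ka=\ka_\E:H\ra H^*(X)$ be the map (\ref{kappa}) for the universal complex. We have $\Phi^*\E=\E_1\oplus\E_2$ and $\Psi^*\E=L\bt\E$, and $\langle\ch(L),\tau_1\rangle=1$. Therefore
\begin{equation}
\label{kprops}
\ka\text{ is additive},\qquad\ka\circ D=\ka,\qquad\ka(e^\al)=\ch(\al).
\end{equation}

\begin{thm}
\label{homology}
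Let $X$ be in class D. Then $\ka:P_i\ra H^{\bar\imath}(X)$ is bijective for every $i\geq1$. Sending $e^\al$ to $e^\al$, and $v_{[i]}$ to the preimage of $v$ in $P_i$, defines an isomorphism of graded algebras $V\ra H$ which carries $T$ to $D$.
\end{thm}
\begin{proof}
Every algebraic family is pulled back from $\E$. So Lemma \ref{families} and additivity give $\ka(P_i)=\ka(H_i(\M))=H^{\bar\imath}(X)$. By Theorems \ref{MM} and \ref{BAH} and Lemma \ref{families}, the spaces $P_i$ and $H^{\bar\imath}(X)$ have the same finite dimension. Hence $\ka|_{P_i}$ is bijective, and $V\cong H$ by Theorem \ref{MM}.

By (\ref{leibniz}), the classes $Dv_{[i]}$ and $e^{-\al}De^\al$ are primitive, of degrees $i+2$ and $2$. By (\ref{kprops}), their images under $\ka$ are $v$ and $\ch(\al)$. They are therefore $v_{[i+2]}$ and $\al_{[2]}$, and the derivations $D$ and $T$ agree on generators.
\end{proof}

We identify $V$ with $H$ in this way. Riemann--Roch over an arbitrary base now reduces to a single classical case.

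\begin{prop}
\label{RR}
Let $X$ be in class D, let $S$ be a higher stack, and let $F$ be a perfect complex on $X\times S$. Then $\ch(R\pi_*F)=\int_X\ch(F)\,\Td(X)$ in $H^*(S)$.
\end{prop}
\begin{proof}
Put $\la(a)=\langle\ch(R\pi_*\E),a\rangle$ for $a\in H$. The functor $R\pi_*$ commutes with base change, with direct sums, and with tensoring by line bundles from the base. So $\la$, like $\ka$, is additive and $D$-invariant. By Poincar\'e duality there is a class $\theta\in H^{\rm even}(X)$ with $\la(v_{[2]})=\int_Xv\,\theta$ for all even $v$.

The functional $\la-\int_X\ka(-)\,\theta$ is additive and $D$-invariant. It vanishes on $P_2$ by the choice of $\theta$ and on $P_1$ by parity. It then vanishes on all of $P$, as $P_{i+2}=DP_i$. Its value on $e^\al$ equals its value on $De^\al=\al_{[2]}e^\al$, which is its value on $\al_{[2]}$, namely zero. So the functional is zero. This says that
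$$\ch(R\pi_*F)=\int_X\ch(F)\,\theta$$
for $F=\E$, and hence, by base change, for every $S$ and $F$.

Now take $S=X$ and $F=\delta_*\mathcal{O}_X$, where $\delta:X\ra X\times X$ is the diagonal. Then $R\pi_*F=\mathcal{O}_X$. The normal bundle of $\delta$ is the tangent bundle of $X$, so Grothendieck--Riemann--Roch for this embedding of smooth projective varieties \cite[\S15.2]{Ful} reads $\ch(F)=\delta_*(\Td(X)^{-1})$. The displayed formula becomes $1=\Td(X)^{-1}\theta$.
\end{proof}

\section{Field calculations}

Throughout this section $X,\Th,Q,\ep$ are as in Theorem \ref{main}. We first check that $Q$ and $\ep$ meet the requirements of section 3. The form $\chi$ is integral on $B$ by Riemann--Roch, and it pairs classes of opposite parity to zero. In case 1, $Q$ is symmetric, $Q(\al,\al)$ is even and $\ep$ is bimultiplicative, which gives (\ref{signs}). In case 2 only the symmetry of $\chi$ is at issue. Since $c_1(X)=0$, the class $\Td(X)=\hat A(X)$ lies in degrees divisible by $4$. The real dimension of $X$ is also divisible by $4$. So $\chi(v,w)=\chi(w,v)=0$ unless $4$ divides $|v|+|w|$, and in that case $v^\vee w=w^\vee v$.

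\begin{lem}
\label{chTheta}
For $a\in H_i(\M)$ and $b\in H_j(\M)$,
$$\langle\ch(\Th),a\bt b\rangle=(-1)^{\lfloor j/2\rfloor}Q(\ka a,\ka b).$$
In particular $\Th$ has rank $Q(\al,\be)$ on $\M_\al\times\M_\be$.
\end{lem}
\begin{proof}
Both sides vanish unless $i\equiv j$ modulo $2$, so assume this. Dualizing multiplies the component of $\ch(\E)$ in $H^g(X)\otimes H^i(\M)$ by $(-1)^{(g+i)/2}=(-1)^{\lfloor g/2\rfloor+\lceil i/2\rceil}$. Proposition \ref{RR}, applied to $\E_1^\vee\otimes\E_2$, therefore gives
$$\langle\ch(\cExt),a\bt b\rangle=(-1)^{\lceil i/2\rceil}\chi(\ka a,\ka b).$$
Here two Koszul signs $(-1)^{ij}$ have cancelled, one from multiplying the K\"unneth expansions and one from evaluating on $a\bt b$. Passing to $\cExt^\vee$ multiplies this by $(-1)^{(i+j)/2}$ and gives $(-1)^{\lfloor j/2\rfloor}\chi(\ka a,\ka b)$. For $\sigma^*\cExt[2n]$ we obtain $(-1)^{ij}\langle\ch(\cExt),b\bt a\rangle=(-1)^{\lfloor j/2\rfloor}\chi(\ka b,\ka a)$.
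\end{proof}

For $a,b\in H$ define
$$r(a,b)=\langle c_z(\Th),a\bt b\rangle\in\Q[z^{\pm1}],\qquad C(a)b=\sum r(a,b')\,b''.$$
Note that $r(a,b)=0$ unless $a$ and $b$ have the same parity. The complex $\Th$ is zero on $\{0\}\times\M$ and on $\M\times\{0\}$, so $r(1,a)=r(a,1)=\eta(a)$. In particular $C(1)$ is the identity and $C(a)1=\eta(a)$.

\begin{lem}
\label{whitney}
For $a,b,c\in H$,
$$C(ab)=(-1)^{|a||b|}C(b)C(a),\qquad C(a)(bc)=\sum(-1)^{|a''||b|}\,\big(C(a')b\big)\big(C(a'')c\big).$$
In particular $C(e^\al)$ is an algebra homomorphism, and $C(p)$ is a derivation for $p\in P_i$.
\end{lem}
\begin{proof}
The complex $\Th$ takes direct sums in either variable to direct sums. The Whitney formula on $\M\times\M\times\M$ gives
\begin{align*}
r(ab,c)&=\sum(-1)^{|b||c'|}\,r(a,c')\,r(b,c''),\\
r(a,bc)&=\sum(-1)^{|a''||b|}\,r(a',b)\,r(a'',c).
\end{align*}
In the first sum only terms with $|c'|\equiv|a|$ contribute, so coassociativity yields the first identity. The second sum gives
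$$C(a)(bc)=\sum(-1)^{|b''||c'|+|a''||b'|}\,r(a',b')\,r(a'',c')\,b''c''.$$
Here only terms with $|c'|\equiv|a''|$ contribute, so the sign is $(-1)^{|a''||b|}$.
\end{proof}

\begin{lem}
\label{spheres}
For every generator $x$ we have $C(x)=A(x)$.
\end{lem}
\begin{proof}
By Lemma \ref{whitney} it is enough to compare the two operators on generators. By definition,
\begin{equation}
\label{values}
C(x)e^\be=r(x,e^\be)\,e^\be,\qquad C(x)w_{[j]}=r(x,w_{[j]})+\eta(x)\,w_{[j]}.
\end{equation}
Lemma \ref{chTheta} gives $r(e^\al,e^\be)=z^{Q(\al,\be)}$. We claim that for generators $x,y$ of degrees $i,j$, not both zero,
\begin{equation}
\label{top}
r(x,y)=\ell_{(i+j)/2}\,\langle\ch(\Th),x\bt y\rangle.
\end{equation}
Both sides vanish if $i+j$ is odd, so let $i+j=2k$.

By Theorem \ref{MM} and linearity, we may assume that each of $x,y$ is the class of a point or of a sphere based at $0\in\M$. Pull $\Th$ back to the product of these two spaces. At least one factor is a sphere, and $\Th$ is zero wherever a sphere coordinate is at its base point. So the pullback has rank $0$. Its Chern classes $c_1,\dots,c_{k-1}$ also vanish. This is clear on a single sphere. On $S^i\times S^j$ it holds because cohomology below the top degree is detected on $S^i\vee S^j$. Newton's identity now gives $c_k=(-1)^{k-1}(k-1)!\,\ch_k$, which is (\ref{top}).

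By Lemma \ref{chTheta}, $r(x,y)=(-1)^{\lfloor j/2\rfloor}Q(\ka x,\ka y)\,\ell_{(i+j)/2}$. Substituting in (\ref{values}) gives exactly (\ref{table}).
\end{proof}

\begin{thm}
\label{final}
The isomorphism $V\cong H$ of Theorem \ref{homology} identifies the fields of the generalized super-lattice vertex algebra with Joyce's fields (\ref{joyce}). Consequently Theorem \ref{main} holds.
\end{thm}
\begin{proof}
By the formula for the cap product,
$$(a\bt b)\cap c_z(\Th)=\sum(-1)^{|a''||b'|}\,r(a'',b'')\;a'\bt b'=\sum a'\bt C(a'')b.$$
The second equality uses $|a''|\equiv|b''|$ and cocommutativity. So (\ref{joyce}) says that $Y(a,z)b=\ep_{\al,\be}(-1)^{|a|Q(\be,\be)}J(a)b$, where
$$J(a)=\sum(e^{zD}a')\,C(a'').$$
We have $\Delta e^\al=e^\al\otimes e^\al$ and, for primitive $p$,
$$\Delta(pa)=\sum\big(pa'\otimes a''+(-1)^{|p||a'|}a'\otimes pa''\big).$$
The map $e^{zD}$ is multiplicative by (\ref{leibniz}). Together with the first identity of Lemma \ref{whitney}, this gives
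\begin{align*}
J(e^\al)&=(e^{zD}e^\al)\,C(e^\al),\\
J(pa)&=(e^{zD}p)\,J(a)+(-1)^{|p||a|}\,J(a)\,C(p).
\end{align*}
Now $D=T$ by Theorem \ref{homology}, and $C=A$ on generators by Lemma \ref{spheres}. So these are the rules (\ref{recursion}). Hence $J=W$, and the two state-to-field correspondences agree by Proposition \ref{lattice}.

The isomorphism also preserves the vacuum and the shifted grading, and $Y(a,z)1=e^{zD}a$. Since $V$ is a graded vertex algebra, so is $\hat H_*(\M,\Q)$, with translation operator $D$, and the two are isomorphic.

Finally, let $\ep'$ be another solution of (\ref{signs}) in the class $[\ep]$, say $\ep'_{\al,\be}=\ep_{\al,\be}\,s_\al s_\be s_{\al+\be}$ with $s_\al=\pm1$. Then $s_0=1$. By (\ref{joyce}), multiplication by $s_\al$ on $H_*(\M_\al)$ is an isomorphism between the vertex algebras defined by $\ep$ and $\ep'$.
\end{proof}

\begin{rem}
The hypothesis that $X$ is in class D entered only through Lemma \ref{families}. It is therefore enough that the comparison maps be rational isomorphisms for $i\geq1$. The map $K^0_{\rm sst}(X)\ra K^0_{\rm top}(X)$ need not be injective.
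\end{rem}

\begin{thebibliography}{99}

\bibitem{AnHe} B.~Antieau and J.~Heller, \emph{Some remarks on topological K-theory of dg categories}, Proc. Amer. Math. Soc. 146 (2018). arXiv:1709.01587.

\bibitem{AtHi} M.~F.~Atiyah and F.~Hirzebruch, \emph{Vector bundles and homogeneous spaces}, Proc. Sympos. Pure Math. 3 (1961), 7--38.

\bibitem{Bl} A.~Blanc, \emph{Topological K-theory of complex noncommutative spaces}, Compos. Math. 152 (2016), 489--555. arXiv:1211.7360.

\bibitem{BLM} A.~Bojko, W.~Lim and M.~Moreira, \emph{Virasoro constraints for moduli of sheaves and vertex algebras}, Invent. Math. 236 (2024). arXiv:2210.05266.

\bibitem{Bor} R.~E.~Borcherds, \emph{Quantum vertex algebras}, Adv. Stud. Pure Math. 31 (2001), 51--74.

\bibitem{FHW} E.~M.~Friedlander, C.~Haesemeyer and M.~E.~Walker, \emph{Techniques, computations, and conjectures for semi-topological K-theory}, Math. Ann. 330 (2004), 759--807.

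\bibitem{FW1} E.~M.~Friedlander and M.~E.~Walker, \emph{Semi-topological K-theory using function complexes}, Topology 41 (2002), 591--644.

\bibitem{FW2} E.~M.~Friedlander and M.~E.~Walker, \emph{Comparing K-theories for complex varieties}, Amer. J. Math. 123 (2001), 779--810.

\bibitem{Ful} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{Gr} J.~Gross, \emph{The homology of moduli stacks of complexes}, arXiv:1907.03269.

\bibitem{GJT} J.~Gross, D.~Joyce and Y.~Tanaka, \emph{Universal structures in $\C$-linear enumerative invariant theories}, SIGMA 18 (2022), 068.

\bibitem{Joy} D.~Joyce, \emph{Ringel--Hall style vertex algebra and Lie algebra structures on the homology of moduli spaces}, preprint, 2018.

\bibitem{Kac} V.~Kac, \emph{Vertex algebras for beginners}, second edition, Univ. Lecture Ser. 10, Amer. Math. Soc., 1998.

\bibitem{Lat} A.~Latyntsev, \emph{Cohomological Hall algebras and vertex algebras}, arXiv:2110.14356.

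\bibitem{LM} W.~Lim and M.~Moreira, \emph{Virasoro constraints and representations for quiver moduli spaces}, arXiv:2403.13982.

\bibitem{Mar} N.~Markarian, \emph{The Atiyah class, Hochschild cohomology and the Riemann--Roch theorem}, J. Lond. Math. Soc. 79 (2009), 129--143.

\bibitem{Med} W.~Meddour, \emph{Field algebras associated with non-symmetric lattices}, arXiv:2611.18762.

\bibitem{MiMo} J.~W.~Milnor and J.~C.~Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965), 211--264.

\bibitem{Sim} C.~Simpson, \emph{The topological realization of a simplicial presheaf}, arXiv:q-alg/9609004.

\bibitem{ToVa} B.~To\"en and M.~Vaqui\'e, \emph{Moduli of objects in dg-categories}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007), 387--444.

\end{thebibliography}

\end{document}
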